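\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\A{{\mathcal A}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cL{{\mathcal L}}
\def\cF{{\mathcal F}}

\begin{document}

\title{Capture Times of Slow Rabbits on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hunter searches a connected graph with $n$ vertices for an invisible rabbit that
crosses at most one edge in any $v$ consecutive rounds. The worst-case expected capture
time is shown to be of exact order $n(1+\log n/\log v)$ for $v\ge(\log n)^7$. When the two
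players have the same speed, it is at least of order $n\log n/\log\log n$, even on planar
graphs of bounded degree. Thus a rabbit confined to the edges cannot always be caught in
linear time.
\end{abstract}

{\sc Running head}: Capture Times of Slow Rabbits\\

{\sc 2020 AMS Classification numbers}: 05C57, 91A24, 91A43, 60C05.

\section{Introduction}

Pursuit games in which neither player sees the other go back to the princess and monster
game of Isaacs (1965); see Alpern and Gal (2003) for an account. In the hunter and rabbit
game, two players move simultaneously on a connected graph with $n$ vertices until they
occupy the same vertex. Adler, R\"acke, Sivadasan, Sohler and V\"ocking (2003) proved that a
hunter who follows the edges can always achieve expected capture time $O(n\log n)$, even
against a rabbit that jumps freely between vertices. They also showed that this order is
attained by a jumping rabbit on the cycle. Babichenko, Peres, Peretz, Sousi and Winkler
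(2014) gave an optimal rabbit on the cycle based on a Cauchy random walk, and connected the
game with Kakeya sets.

These lower bounds rely on long jumps. A rabbit that must follow the edges of the cycle is
caught in expected time $O(n)$, and the work of Adler et al.\ (2003) left open whether the
same is true on every connected graph. We know of no published bound for this problem other
than the upper bound $O(n\log n)$ and the trivial lower bound of order $n$.

In this paper we show that the answer is negative, and we determine how slow the rabbit has
to be for a linear bound to hold. Let $G=(V,E)$ be a finite connected graph with graph
distance $d$. A \emph{walk} is a sequence $\{x_t,t\ge0\}$ in $V$ with $d(x_t,x_{t+1})\le1$.
Given an integer $v\ge1$, the walk is \emph{$v$-slow} if any two distinct times $t$ with
$x_t\ne x_{t+1}$ differ by at least $v$. Every walk is $1$-slow. The hunter chooses a
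random walk $H$ and the rabbit independently chooses a random $v$-slow walk $R$. Here a
random walk may have any law; in particular, the players choose their starting points. Put
\[
\tau=\inf\{t\ge0:\ H_t=R_t\},\qquad T_v(G)=\inf_H\,\sup_R\,\E(\tau),
\]
and let $T_v(n)$ be the maximum of $T_v(G)$ over connected graphs with $n\ge3$ vertices.
We prove that
\begin{equation}\label{Eq:main1}
T_1(n)\ge K^{-1}\,\frac{n\log n}{\log\log n}
\end{equation}
and that, for all $v\ge(\log n)^7$,
\begin{equation}\label{Eq:main2}
K^{-1}\,n\Big(1+\frac{\log n}{\log v}\Big)\le T_v(n)\le K\,n\Big(1+\frac{\log n}{\log v}\Big).
\end{equation}
A linear bound holds on all graphs exactly when the hunter is faster than the rabbit by a
power of $n$. For $v=1$ we do not close the remaining factor $\log\log n$ between
(\ref{Eq:main1}) and the bound of Adler et al.\ (2003).

Section 2 contains an estimate for the hitting probabilities of a hierarchical random set.
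In Section 3 we define the return index of a random schedule, and construct on every graph
a schedule of linear length whose return index is small. In Section 4 the first result
yields a strategy for the rabbit and the second yields a strategy for the hunter.

The letter $K$ stands for a positive absolute constant whose value can change from line to
line, and $K_1,K_2,K_3$ are fixed absolute constants. Logarithms are natural, $\#A$ is the
cardinality of $A$, and $B(x,r)=\{y:d(x,y)\le r\}$.

\section{A general result on hitting probabilities}
\label{Sec:Hit}

Fix integers $b\ge2$, $h\ge1$ and $L\ge2$, and let $\A=\{1,\ldots,b\}$. To each word $w$
over $\A$ of length between $1$ and $L$ we attach a random variable $\xi_w$ which is
uniform on $\A$. To each $w\in\A^L$ we also attach $\eta_w$, uniform on $\{1,\ldots,h\}$.
All these variables are independent. Define a random length-preserving map $\Phi$ on words
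by $\Phi(\emptyset)=\emptyset$ and $\Phi(wj)=\Phi(w)\xi_{wj}$ for $j\in\A$, and set
\[
\cR=\big\{(w,\Phi(w),\eta_w):\ w\in\A^L\big\}.
\]
In Section 4, $w$ will label an interval of time and $(\Phi(w),\eta_w)$ will be the place
where the rabbit rests during that interval.

For a nonempty set $\Gamma\subseteq\A^L\times\A^L\times\{1,\ldots,h\}$ and $0\le k\le L$,
let $\Gamma_k$ be the set of pairs $(w,a)$ obtained by truncating the first two coordinates
of a point of $\Gamma$ to their first $L-k$ letters. Write $N_k=\#\Gamma_k$.

The estimate below is modeled on the bound of Lyons (1992) for percolation on trees,
combined with the Nash-Williams inequality [see Lyons and Peres (2016)]. That bound does
not apply directly, because for fixed $w$ the events $\{\Phi(w)=a\}$ exclude each other.
The hypothesis on $\Gamma$ limits the effect of this dependence.

\begin{theorem}\label{Thm:Hit}
Suppose that each $w\in\A^L$ is the first coordinate of at most $bh/L$ points of $\Gamma$.
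Then
\begin{equation}\label{Eq:Hit}
\P\big(\cR\cap\Gamma\ne\emptyset\big)\le 2e\,\bigg(\sum_{k=1}^L\frac{b^{L-k}}{N_k}\bigg)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
For words $w,a$ of length $L-k$, let $\Gamma(w,a)$ consist of the points of $\Gamma$ whose
first two coordinates begin with $w$ and $a$, respectively. Put
\[
q(w,a)=\P\big(\cR\cap\Gamma(w,a)\ne\emptyset\,\big|\,\Phi(w)=a\big),
\]
which is positive exactly when $(w,a)\in\Gamma_k$, and
\[
Q_k=b^{k-L}\sum_{(w,a)\in\Gamma_k}q(w,a),\qquad \nu_k=b^{k-L}N_k .
\]
The probability in (\ref{Eq:Hit}) is $Q_L$.

Let $k\ge1$ and $(w,a)\in\Gamma_k$. The $b$ families of variables indexed by the words
beginning with $wj$, $j\in\A$, are independent of each other and of $\Phi(w)$. Hence
\begin{equation}\label{Eq:rec}
q(w,a)=1-\prod_{j=1}^b(1-x_j),\qquad\hbox{where }\ x_j=\frac1b\sum_{i=1}^b q(wj,ai).
\end{equation}
Given $\Phi(wj)=ai$, each point of $\Gamma(wj,ai)$ belongs to $\cR$ with probability
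$1/(hb^{k-1})$. By hypothesis, at most $b^{k-1}\cdot bh/L$ points of $\Gamma$ have a first
coordinate beginning with $wj$. A union bound therefore gives $x_j\le\delta:=1/L$.

We have $1-x\ge e^{-x/(1-\delta)}$ for $0\le x\le\delta$, and
$1-e^{-x}\le g(x):=2x/(2+x)$ for $x\ge0$. So (\ref{Eq:rec}) implies
\[
q(w,a)\le g\Big(\frac{S(w,a)}{1-\delta}\Big),\qquad\hbox{where }\ S(w,a)=\sum_{j=1}^b x_j .
\]
The average of $S$ over $\Gamma_k$ equals $Q_{k-1}/\nu_k$. Since $g$ is concave, Jensen's
inequality yields $Q_k\le\nu_k\,g\big(Q_{k-1}/((1-\delta)\nu_k)\big)$. As
$1/g(x)=1/x+1/2$, this is the same as
\[
\frac1{Q_k}\ge\frac{1-\delta}{Q_{k-1}}+\frac1{2\nu_k}.
\]
Iterating and using $(1-1/L)^{L-1}\ge1/e$, we get
$1/Q_L\ge(2e)^{-1}\sum_{k=1}^L1/\nu_k$, which is (\ref{Eq:Hit}).
\end{proof}

By the Cauchy--Schwarz inequality, $\big(\sum_k\nu_k\big)\big(\sum_k1/\nu_k\big)\ge L^2$.
This gives the form of the estimate that we will use.

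\begin{corollary}\label{Co:Hit}
Under the hypothesis of Theorem \ref{Thm:Hit},
\[
\P\big(\cR\cap\Gamma\ne\emptyset\big)\le\frac{2e}{L^2}\sum_{k=1}^L b^{k-L}N_k .
\]
\end{corollary}

\section{Return index of a random schedule}
\label{Sec:RI}

In this section $G=(V,E)$ is a connected graph with $n$ vertices. A hunter who tours $G$
with a random delay meets the rabbit a constant number of times on average. The capture
probability can nevertheless be small, if one meeting tends to be followed by many others.
The next definition measures how far a slow rabbit can bring this about.

\begin{definition}\label{Def:RI}
A schedule is a pair $(W,\pi)$, where $W\subseteq V$ and $\pi:W\to\{0,1,\ldots\}$ satisfies
$|\pi(x)-\pi(y)|\ge d(x,y)$ for all $x,y\in W$. For a random schedule, a number $u\ge1$,
$x\in V$ and an integer $j\ge0$, let
\[
\rho_j(x)=\max_{y\in B(x,2^j/u)}\P\Big(x,y\in W,\ \ 2^j\le|\pi(x)-\pi(y)|<2^{j+1}\Big).
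\]
The return index of the schedule at speed ratio $u$ is
\[
\Theta_u=\frac1n\sum_{x\in V}\sum_{j\ge0}\rho_j(x).
\]
\end{definition}

We record two simple facts.
\begin{itemize}
\item Any list $x_1,x_2,\ldots$ of the elements of $W$ defines a schedule by
$\pi(x_1)=0$ and $\pi(x_{i+1})=\pi(x_i)+d(x_i,x_{i+1})$. We call $\max\pi$ the
\emph{length} of the list. The function $\pi$ is injective.
\item If $\pi\le4n$, then $\rho_j(x)=0$ unless $u\le2^j\le4n$. In particular
$\Theta_u\le K\log(4n)$.
\end{itemize}

The main result of this section improves the last bound by a factor $\log u$.

\begin{theorem}\label{Thm:RI}
If $u\ge193^2(\log 4n)^6$, there is a random schedule such that $\pi\le4n$,
$\P(x\in W)\ge1/2$ for every $x\in V$, and
\begin{equation}\label{Eq:RI}
\Theta_u\le K_1\,\frac{\log(4n)}{\log u}.
\end{equation}
\end{theorem}

The proof uses two lemmas. The first is the random partition of Calinescu, Karloff and
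Rabani (2005), whose short argument we repeat.

\begin{lemma}\label{Lem:CKR}
For each $D>0$ there is a random partition $\cQ$ of $V$ into sets of $d$-diameter at most
$D$ such that, for all $x\in V$ and $r>0$,
\[
\P\big(B(x,r)\not\subseteq\cQ(x)\big)\le\frac{8r(1+\log n)}{D},
\]
where $\cQ(x)$ is the part containing $x$.
\end{lemma}

\begin{proof}
Take $\zeta$ uniform on $[D/4,D/2]$ and an independent uniform ordering of $V$. Assign each
vertex to the first vertex within distance $\zeta$ of it, and group together the vertices
with the same assignment. Let $z$ be the first vertex with $d(x,z)\le\zeta+r$. If
$d(x,z)\le\zeta-r$, then all of $B(x,r)$ is assigned to $z$. Number the vertices
$z_1,\ldots,z_n$ by nondecreasing distance from $x$. If $z=z_i$ and $B(x,r)$ is split,
then $|\zeta-d(x,z_i)|\le r$ and $z_i$ precedes $z_1,\ldots,z_{i-1}$ in the random
ordering. This has probability at most $8r/(Di)$, and we sum over $i$.
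\end{proof}

A partition of a list is \emph{noncrossing} if there are no four entries $x,y,x',y'$, in
this order, with $x,x'$ in one part and $y,y'$ in another. This property passes to
sublists. A \emph{run} is a maximal interval of the list contained in a single part.

\begin{lemma}\label{Lem:NC}
Let $\cP$ be a noncrossing partition of a list.
\begin{itemize}
\item[(i)] There are at most $2\,\#\cP$ runs.
\item[(ii)] If the list is cut into $p$ intervals and the part $C$ meets $p(C)$ of them,
then $\sum_{C\in\cP}(p(C)-2)_+\le p$.
\end{itemize}
\end{lemma}

\begin{proof}
If a run is not the first run of its part, then the run just before it is the last run of
its own part, since otherwise there is a crossing. This proves (i).

For (ii), call an interval $I$ inner for $C$ if $C$ has entries before $I$, in $I$ and
after $I$. The part $C$ has $(p(C)-2)_+$ inner intervals. Suppose that $I$ is inner for two
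parts $C$ and $C'$, and that $c\in C\cap I$ precedes $c'\in C'\cap I$. Then an entry of
$C'$ before $I$, the entries $c,c'$ and an entry of $C$ after $I$ form a crossing. So each
interval is inner for at most one part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:RI}]
Let $\beta=\lfloor\sqrt u\rfloor\ge192(\log4n)^3$, and put
\[
M=\Big\lfloor\frac{\log(4n)}{\log\beta}\Big\rfloor,\qquad r_k=\beta^k,\qquad
D_k=16M(1+\log n)\,r_k .
\]
If $M=0$, then $u>4n$. In this case we list $V$ in the depth-first order of a spanning
tree. The list has length at most $2n$, and $\Theta_u=0$. So assume $M\ge1$. Since both $M$
and $1+\log n$ are at most $\log(4n)$,
\begin{equation}\label{Eq:D}
D_k\le\frac{r_{k+1}}{12M},\qquad r_M\le4n<r_{M+1}.
\end{equation}

\emph{Step 1: the initial list.} For $0\le k<M$, let $\cQ_k$ be given by Lemma
\ref{Lem:CKR} with $D=D_k$. As in Mendel and Naor (2007), we retain the vertices that lie
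well inside their parts at all scales:
\[
W=\big\{x\in V:\ B(x,r_k)\subseteq\cQ_k(x)\ \hbox{ for all }0\le k<M\big\}.
\]
By Lemma \ref{Lem:CKR}, $\P(x\in W)\ge1/2$. Take the common refinement of
$\cQ_k,\ldots,\cQ_{M-1}$, split each of its parts into connected components, and call the
result $\cP_k$. Then $\cP_k$ refines $\cP_{k+1}$ for $k<M-1$, and the parts of $\cP_k$ are
connected and have $d$-diameter at most $D_k$. Since balls are connected,
\begin{equation}\label{Eq:pad}
B(x,r_k)\subseteq\cP_k(x)\qquad\hbox{for }x\in W,\ 0\le k<M .
\end{equation}

Choose a spanning tree in each part of $\cP_0$, extend these to spanning trees of the parts
of $\cP_1$, and continue until a spanning tree of $G$ is obtained. Every part of every
$\cP_k$ spans a subtree of it. Let $\cL_0$ list $W$ in the order of first visits of a
depth-first traversal of this tree. Its length is at most $2n$.

Each $\cP_k$, restricted to $W$, is noncrossing in $\cL_0$. Indeed, two disjoint subtrees
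are separated by an edge, and the vertices on the side of this edge away from the root form
an interval of the depth-first order. From now on all parts are intersected with $W$.

\emph{Step 2: shuffling.} We construct lists $\cL_1,\ldots,\cL_M$ of $W$, with schedules
$\pi_1,\ldots,\pi_M$, such that
\begin{itemize}
\item[(a)] $\cL_k$ has length at most $2n(1+k/M)$;
\item[(b)] $\cP_i$ is noncrossing in $\cL_k$ for $k\le i<M$.
\end{itemize}
Both hold for $\cL_0$, whose schedule we call $\pi_0$. Suppose that $\cL_k$ is given,
$k<M$, and write $\ell=r_{k+1}$. Cut $\cL_k$ into \emph{windows} according to the value of
$\lfloor\pi_k/\ell\rfloor$. There are at most $4n/\ell+1\le8n/\ell$ windows.

Call $C\in\cP_k$ \emph{large} if $\#C>\ell$, and \emph{small} otherwise. By Lemma
\ref{Lem:NC}(i), the sublist formed by the large parts has at most $2n/\ell$ runs. Split
these runs at the boundaries of the windows. For each of the resulting fragments, take the
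interval of the full list $\cL_k$ from its first entry to its last. If the fragment lies in
$C$, we call this interval a \emph{segment of $C$}. The segments are disjoint, and there
are at most $10n/\ell$ of them. The segments of $C$ cover $C$ and begin and end in $C$,
although they may contain entries from small parts.

By a \emph{piece} at stage $k$ we mean either a segment, or a maximal interval of a window
that meets no segment. The pieces partition the list, $\pi_k$ varies by less than $\ell$ on
each of them, and
\begin{equation}\label{Eq:pieces}
\#\{\hbox{pieces at stage }k\}\le28n/r_{k+1}.
\end{equation}
For each large $C$, independently, permute the segments of $C$ uniformly at random among
the places they occupy, keeping the order inside each segment. The new list is
$\cL_{k+1}$. Differences of $\pi_k$ and of $\pi_{k+1}$ agree inside every piece.

When one segment of $C$ replaces another, each of the two end entries moves by a distance
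of at most $D_k$. So, by (\ref{Eq:D}), the length grows by at most $20nD_k/\ell\le2n/M$,
which gives (a). If $k+1<M$, then every entry of a segment of $C$ is within distance
$r_{k+1}$ of its first entry. By (\ref{Eq:pad}), all segments of $C$ therefore lie in the
part of $\cP_{k+1}$ that contains $C$. Thus, for $i>k$, the shuffle changes the lengths of
the runs of $\cP_i$ but not the sequence of parts to which they belong. This gives (b).

Our schedule is $(W,\pi)$ with $\pi=\pi_M\le4n$. Let
$J_k=\{j:\ r_{k+1}\le2^j<r_{k+2}\}$. Every $j$ with $u\le2^j\le4n$ belongs to some $J_k$
with $0\le k<M$. Since $\log\beta\ge\frac13\log u$, (\ref{Eq:RI}) will follow from
\begin{equation}\label{Eq:level}
\sum_{x\in V}\sum_{j\in J_k}\rho_j(x)\le512\,n,\qquad 0\le k<M .
\end{equation}
Fix $k$ and again write $\ell=r_{k+1}$. If $j\in J_k$, then $2^j/u\le r_k$. So, by
(\ref{Eq:pad}), on the event in the definition of $\rho_j(x)$ the vertices $x$ and $y$ lie
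in the same part of $\cP_k$.

\emph{Step 3: the later shuffles.} Let $j\in J_k$. We say that $x\in W$ is
\emph{$j$-exposed} if, for some $i$ with $k<i<M$, one of the end entries $z$ of the piece
containing $x$ at stage $i$ satisfies $|\pi_i(x)-\pi_i(z)|<2^{j+1}$. Each $\pi_i$ is
injective and integer-valued, so (\ref{Eq:pieces}) gives
\begin{equation}\label{Eq:exposed}
\sum_{j\in J_k}\#\{x:\ x\hbox{ is $j$-exposed}\}
\le\sum_{j\in J_k}\sum_{i>k}\frac{28n}{r_{i+1}}\,2^{j+2}\le448\,n .
\end{equation}
Suppose that $x$ is not $j$-exposed and $k<i<M$. If
$|\pi_{i+1}(x)-\pi_{i+1}(y)|<2^{j+1}$, then $x$ and $y$ belong to the same piece at stage
$i$, and so their difference under $\pi_i$ is the same. By downward induction on $i$, the
inequality $|\pi(x)-\pi(y)|<2^{j+1}$ implies
\[
|\pi(x)-\pi(y)|=\Delta(x,y):=|\pi_{k+1}(x)-\pi_{k+1}(y)| .
\]
Let $\cF$ be generated by the partitions and by $\cL_0,\ldots,\cL_k$. For $x\in W$ put
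\[
\widetilde\rho_j(x)=\max_{y\in\cP_k(x)}\P\big(2^j\le\Delta(x,y)<2^{j+1}\,\big|\,\cF\big),
\]
and put $\widetilde\rho_j(x)=0$ for $x\notin W$. We have shown that
\begin{equation}\label{Eq:split}
\rho_j(x)\le\P(x\hbox{ is $j$-exposed})+\E\big(\widetilde\rho_j(x)\big).
\end{equation}

\emph{Step 4: small parts.} Let $x$ belong to a small part $C$ which meets $p(C)$ pieces at
stage $k$. As $y$ ranges over one piece, $\Delta(x,y)$ stays in an interval of length less
than $\ell$. Such an interval meets at most two of the intervals $[2^j,2^{j+1})$,
$j\in J_k$. Bounding the maximum over $y$ by a sum over pieces, we obtain
$\sum_{j\in J_k}\widetilde\rho_j(x)\le2p(C)$. By Lemma \ref{Lem:NC}(ii) and
(\ref{Eq:pieces}),
\begin{equation}\label{Eq:small}
\sum_{C\ {\rm small}}\ \sum_{x\in C}\sum_{j\in J_k}\widetilde\rho_j(x)
\le2\Big(2n+\ell\sum_C(p(C)-2)_+\Big)\le60\,n .
\end{equation}

\emph{Step 5: large parts.} Let $x$ belong to a large part $C$. A vertex $y$ in the segment
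of $x$ has $\Delta(x,y)<\ell$ and does not contribute. So we may fix $z\in C$ outside that
segment, and consider an arbitrary $y\in C$ outside it.

Interchange the segments of $y$ and $z$ in $\cL_{k+1}$, doing nothing if they coincide.
This preserves the conditional law of $\cL_{k+1}$ given $\cF$. Compare $\Delta(x,z)$ after
the interchange with $\Delta(x,y)$ before it. The contribution of the final segment changes
by less than $\ell$, and that of the step entering it by at most $D_k$. If the other
affected place lies in between, it causes a further change of at most $\ell+2D_k$. By
(\ref{Eq:D}) the total change is at most $3\ell$. Hence
\[
\widetilde\rho_j(x)\le\P\big(2^j-3\ell\le\Delta(x,z)<2^{j+1}+3\ell\,\big|\,\cF\big),
\]
where $z$ does not depend on $j$. An interval of length $6\ell$ meets at most four of the
intervals $[2^j,2^{j+1})$ with $2^j\ge\ell$. Therefore
$\sum_{j\in J_k}\widetilde\rho_j(x)\le4$, and the large parts contribute at most $4n$
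altogether.

Together with (\ref{Eq:exposed}), (\ref{Eq:split}) and (\ref{Eq:small}), this proves
(\ref{Eq:level}), and hence the theorem.
\end{proof}

\section{Applications to the hunter and rabbit game}
\label{Sec:Appl}

\subsection{Graphs with superlinear capture time}

The graphs below consist of nested blocks, each with a single long exit. The hunter cannot
afford to change blocks often at many levels. The rabbit changes blocks at every level, but
so rarely that it is seldom found on the way.

Fix integers $v\ge1$ and $L\ge14$, put $b=vL^2$, and fix an integer $h\ge b$. Write
$m_k=hb^k$ and $m=m_L$.

A \emph{junction} is the subgraph of ${\mathbb Z}^2$ induced by
$\{(p,q):0\le p\le q\le b\}$, together with a pendant path of $b$ new vertices at each
diagonal vertex $(i,i)$. It has $(b+1)(3b+2)/2\le2b^2$ vertices. For $0\le i,j\le b$, the
\emph{route} from $i$ to $j$ goes straight from $(i,i)$ to $(\min\{i,j\},\max\{i,j\})$,
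then straight to $(j,j)$, and then $b-|i-j|$ steps out along the pendant path at $(j,j)$
and back. Every route has exactly $2b$ steps and visits no vertex more than twice. It can
visit $(p,q)$ only if $\{i,j\}\cap\{p,q\}\ne\emptyset$, and it can enter the pendant path
at $(p,p)$ only if $j=p$.

We now define \emph{blocks}, each with a distinguished vertex called its \emph{port}.
\begin{itemize}
\item A block of level $0$ is a path with vertices $1,\ldots,h$. Its port is the vertex $1$.
\item For $1\le k\le L$, a block of level $k$ consists of $b$ blocks of level $k-1$, a
junction, and a path of $m_k/L$ vertices called its \emph{stem}. The port of the $i$-th
sub-block is joined by an edge to $(i,i)$, for $1\le i\le b$. One end of the stem is joined
by an edge to $(0,0)$, and the other end is the port.
\end{itemize}
In the block of level $L$, the blocks of level $k$ are indexed in the natural way by the
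words in $\A^{L-k}$. The blocks of level $0$ have $m$ vertices in total, and so do the
stems. The junctions have at most $2b^{L-1}\cdot2b^2\le4m$ vertices. So the block of level
$L$ has at most $6m$ vertices. Its degrees are at most $4$, and it is planar, being made of
planar graphs joined by bridges.

\begin{proposition}\label{Prop:Rabbit}
Let $G$ be the block of level $L$, with a pendant path of any length attached to its port.
There is a random $v$-slow walk $R$ such that, against every hunter and for every integer
$1\le T\le Lm$,
\begin{equation}\label{Eq:Rabbit}
\P(\tau<T)\le\frac{44}{L^2}+\frac{34\,T}{Lm}.
\end{equation}
\end{proposition}

\begin{proof}
We use the variables $\xi_w,\eta_w$ and the map $\Phi$ of Section \ref{Sec:Hit}. With each
word $w$ of length $L-k$ we associate a \emph{tour} of the block $\Phi(w)$ of level $k$.
This is a sequence of vertices, with consecutive ones adjacent, which begins and ends at
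the port.

For $k=0$ the tour is $1,2,\ldots,h,\ldots,2,1$. For $k\ge1$ it runs along the stem to the
junction. Then, for $j=1,\ldots,b$, it takes the route from the current diagonal vertex to
$\xi_{wj}$, performs the tour associated with $wj$, and steps back to the junction. Finally
it takes the route to $0$ and runs back along the stem.

In one \emph{period}, the rabbit follows the tour associated with the empty word and
spends $v$ rounds at each entry. In addition, for each $w\in\A^L$, it \emph{rests} for
$bh/L$ extra rounds at the first occurrence of $\eta_w$ in the tour associated with $w$.
All routes have the same number of steps. Hence the duration $p$ of a period is
deterministic, and so are the positions of all tours and resting intervals within it. A
tour of level $k$ lasts at least $b^k\cdot bh/L=vLm_k$ rounds. In particular
$p\ge vLm\ge T$.

Concatenate independent periods, and start the resulting walk at an independent time $U$
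that is uniform on $\{0,\ldots,p-1\}$. This defines $R$, which is $v$-slow. By
conditioning, we may assume that the hunter's walk is deterministic.

\emph{Capture while the rabbit is not resting.} In one period, each block is toured once on
average. One tour of a block lists each vertex of its stem at most twice, and the same
holds for the vertices of a block of level $0$. Consider a vertex of the junction of the
block. The first and the last route list it at most twice each. Each of the other $b-1$
routes has both ends uniform on $\A$, and so it visits the vertex with probability at most
$4/b$. These ends are independent of the choice of the block. It follows that any given
vertex is listed at most $12$ times on average in one period. Averaging over $U$, we get
\[
\P\big(R_t=x,\ \hbox{the rabbit is not resting at time }t\big)\le\frac{12v}{p}\le\frac{12}{Lm}
\]
for all $x$ and $t$. So such a capture occurs before time $T$ with probability at most
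$12T/(Lm)$.

\emph{Capture while the rabbit is resting.} Condition on $U$. At most two periods meet
$[0,T)$; fix one of them. Call $t\in[0,T)$ a \emph{probe} if $t$ belongs to the resting
interval of some $w\in\A^L$ in this period, and $H_t$ is the vertex $y$ of some block
$a\in\A^L$ of level $0$. Let $\Gamma$ be the set of triples $(w,a,y)$ arising from probes.
It is deterministic, and we may assume that it is nonempty. A resting rabbit meets the
hunter in this period and in $[0,T)$ exactly when $\cR\cap\Gamma\ne\emptyset$. Since a
resting interval has $bh/L$ rounds, $\Gamma$ satisfies the hypothesis of Theorem
\ref{Thm:Hit}.

To bound $N_k$, go through the probes in chronological order and follow the prefixes of
length $L-k$ of $w$ and $a$. At most $2+T/m_k$ tours of level $k$ meet $[0,T)$, so the
prefix of $w$ changes at most $1+T/m_k$ times. Suppose that the prefix of $a$ changes $c_k$
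times. Then $N_k\le2+T/m_k+c_k$.

Between two consecutive probes in different blocks of level $k$, the hunter visits every
vertex of a stem of level $k$. Thus he spends at least $c_km_k/L$ rounds on such stems.
Stems of different levels are disjoint, so $\sum_{k=1}^Lc_km_k\le LT$. Consequently
\[
\sum_{k=1}^Lb^{k-L}N_k=\frac1m\sum_{k=1}^Lm_kN_k\le4+\frac{2LT}{m}.
\]
We apply Corollary \ref{Co:Hit} to each of the two periods and add the previous case. This
gives
\[
\P(\tau<T)\le\frac{12T}{Lm}+\frac{4e}{L^2}\Big(4+\frac{2LT}m\Big),
\]
and (\ref{Eq:Rabbit}) follows.
\end{proof}

Choosing the parameters in Proposition \ref{Prop:Rabbit} gives our lower bound. The case
$v=1$ is (\ref{Eq:main1}).

\begin{theorem}\label{Thm:Lower}
For all $n\ge3$ and $v\ge1$ there is a connected planar graph $G$ with $n$ vertices and
maximum degree at most $4$ such that
\begin{equation}\label{Eq:Lower}
T_v(G)\ge K_2^{-1}\,n\Big(1+\frac{\log n}{\log(v\log n)}\Big).
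\end{equation}
\end{theorem}

\begin{proof}
A rabbit that stays at a uniformly chosen vertex shows that $T_v(G)\ge(n-1)/2$ for every
$G$. This suffices when $n<6(196v)^{15}$, because $\log n/\log(v\log n)$ is then bounded by
an absolute constant.

Otherwise, let $L\ge14$ be the largest integer with $6(vL^2)^{L+1}\le n$. Take $b=vL^2$ and
$h=\lfloor n/(6b^L)\rfloor\ge b$, so that $n/12\le m\le n/6$. Choose the pendant path in
Proposition \ref{Prop:Rabbit} so that $G$ has exactly $n$ vertices. For
$T=\lfloor Lm/136\rfloor$, (\ref{Eq:Rabbit}) gives $\P(\tau<T)\le1/2$. Hence
$T_v(G)\ge T/2\ge K^{-1}Ln$. Finally, $L+1\le\log n$, and the maximality of $L$ implies
\[
\log n<\log6+(L+2)\log\big(v(L+1)^2\big)\le K\,L\log(v\log n).
\]
This proves (\ref{Eq:Lower}).
\end{proof}

\subsection{Slow rabbits on arbitrary graphs}

We now show that (\ref{Eq:Lower}) is sharp once $v\ge(\log n)^7$. The hunter follows the
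schedule of Theorem \ref{Thm:RI} with a random delay and at a random speed. The use of a
random speed, and the second moment analysis, come from the treatment of the cycle in Adler
et al.\ (2003) and Babichenko et al.\ (2014).

\begin{theorem}\label{Thm:Upper}
Let $G$ be a connected graph with $n\ge3$ vertices, and let $v\ge(\log n)^7$. Then
\begin{equation}\label{Eq:Upper}
T_v(G)\le K_3\,n\Big(1+\frac{\log n}{\log v}\Big).
\end{equation}
\end{theorem}

\begin{proof}
A hunter who is at independent uniform vertices at the times $0,n,2n,\ldots$ shows that
$T_v(G)\le n^2$. So we may assume that $n$ exceeds a large absolute constant, and then
$u:=v/16\ge193^2(\log8n)^6$.

Let $\gamma=K^{-1}(1+\log n/\log v)^{-1}$. It is enough to find, for each random $v$-slow
walk $R$, a hunter who meets it in the rounds $0,\ldots,n-1$ with probability at least
$\gamma$. Indeed, by the minimax theorem for finite games, one hunter strategy then
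achieves this against every $v$-slow walk. Playing independent copies of that strategy,
with $n$ rounds in between to reach the next starting point, gives
$\E(\tau)\le2n/\gamma$.

Fix $R$, and let $\mu(x)=\sum_{t<n}\P(R_t=x)$. Attach $\lfloor\mu(x)\rfloor$ new leaves to
each vertex $x$. The resulting graph $G'=(V',E')$ has at most $2n$ vertices. Independently
of $R$, choose $c(x)$ uniformly among $x$ and its new leaves, and put $X_t=c(R_t)$. Then
\begin{equation}\label{Eq:occ}
\sum_{t<n}\P(X_t=x)\le1\qquad\hbox{for all }x\in V',
\end{equation}
and
\begin{equation}\label{Eq:slow}
d(X_s,X_{s+i})\le3+\frac iv\le\frac{4i}v\qquad\hbox{for }i\ge v .
\end{equation}

Let $(W,\pi)$ be the schedule on $G'$ given by Theorem \ref{Thm:RI}, so that $\pi\le8n$.
Let $\alpha$ be uniform on $[1,2]$ and let $U$ be uniform on $\{-16n,\ldots,n-1\}$. We take
$(W,\pi)$, $\alpha$, $U$ and $(R,c)$ to be independent. For $x\in W$ set
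\[
\sigma(x)=U+\lfloor\alpha\pi(x)\rfloor .
\]
Since $|\sigma(x)-\sigma(y)|\ge|\pi(x)-\pi(y)|\ge d(x,y)$, there is a walk on $G'$, indexed
by ${\mathbb Z}$, which is at $x$ at time $\sigma(x)$ for every $x\in W$. From time $0$ on,
the hunter follows its projection to $G$, in which each new leaf is replaced by its
neighbor. Put
\[
A_t=\{X_t\in W,\ \sigma(X_t)=t\},\qquad Z=\sum_{t=0}^{n-1}{\bf 1}_{A_t}.
\]
On $A_t$ the two players meet. If $X_t\in W$, exactly one of the $17n$ values of $U$
produces $A_t$. Hence $1/34\le\E(Z)\le1/17$.

Let $0\le s<s+i<n$. On $A_s\cap A_{s+i}$, the integer $\Delta=\pi(X_{s+i})-\pi(X_s)$
satisfies $|\alpha\Delta-i|<1$. This forces $i/2\le\Delta\le i$, and it confines $\alpha$
to an interval of length at most $4/i$. Averaging first over $U$ and then over $\alpha$, we
obtain
\begin{equation}\label{Eq:pair}
\P(A_s\cap A_{s+i})\le\frac4{17ni}\,\P\big(X_s,X_{s+i}\in W,\ \ i/2\le\Delta\le i\big).
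\end{equation}

The event on the right requires the rabbit to move between the times $s$ and $s+i$. It
moves at most $1+n/v$ times in all, so this happens for at most $i(1+n/v)$ values of $s$.
The sum of (\ref{Eq:pair}) over all $s$ and all $i<v$ is therefore at most
\[
\frac4{17n}\,\min\{v,n\}\Big(1+\frac nv\Big)\le\frac8{17}.
\]

If $i\ge v$ and $2^j\le i<2^{j+1}$, then (\ref{Eq:slow}) gives
$d(X_s,X_{s+i})\le2^{j-1}/u$. So, given $X$, the event on the right of (\ref{Eq:pair}) has
probability at most $\rho_{j-1}(X_s)+\rho_j(X_s)$. The sum of $1/i$ over
$2^j\le i<2^{j+1}$ is at most $1$. By (\ref{Eq:occ}), the sum of (\ref{Eq:pair}) over all
$s$ and all $i\ge v$ is at most
\[
\frac8{17n}\sum_{x\in V'}\sum_{j\ge0}\rho_j(x)\le\frac{16}{17}\,\Theta_u .
\]

Combining these bounds, we get $\E(Z^2)\le1+2\Theta_u$. By the Cauchy--Schwarz inequality
and (\ref{Eq:RI}),
\[
\P(Z>0)\ge\frac{(\E Z)^2}{\E(Z^2)}\ge\frac1{34^2(1+2\Theta_u)}
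\ge K^{-1}\Big(1+\frac{\log n}{\log v}\Big)^{-1},
\]
as required.
\end{proof}

For $v\ge(\log n)^7$ we have $\log(v\log n)\le\frac87\log v$. Hence Theorems
\ref{Thm:Lower} and \ref{Thm:Upper} prove (\ref{Eq:main2}). They also give the following
criterion.

\begin{corollary}\label{Co:Linear}
Let $\{v_n,n\ge3\}$ be a sequence of positive integers. Then $T_{v_n}(n)=O(n)$ if and only
if
\[
\liminf_{n\to\infty}\frac{\log v_n}{\log n}>0 .
\]
The criterion is the same if only planar graphs of maximum degree at most $4$ are allowed.
\end{corollary}

\begin{remark}
For $1\le v<(\log n)^7$, Theorem \ref{Thm:Lower} and the upper bound of Adler et al.\
(2003) give
\[
K^{-1}\,\frac{n\log n}{\log\log n}\le T_v(n)\le K\,n\log n .
\]
The proof of Theorem \ref{Thm:RI} does not cover this range, because it needs a
polylogarithmic speed ratio both for the random partitions and to pay for the shuffles.
\end{remark}

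\end{document}
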